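\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\del}{\backslash}
\newcommand{\Msq}[1]{M_{#1}^{\square}}
\newcommand{\Mtri}[1]{M_{#1}^{\triangle}}
\newcommand{\Mfree}[1]{M_{#1}^{\circ}}

\begin{document}
\title{Unavoidable Minors for Highly Connected Nongraphic Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a vertically or internally $4$-connected matroid with a sufficiently large complete graphic minor is either graphic or has a large minor in one of four explicit families. No representability is assumed, no family can be omitted, and $3$-connectivity is not enough. Over each finite field we determine asymptotically how large the complete graphic minor must be. This extends the classification of minimal binary frame templates by Grace and van Zwam from templates to arbitrary matroids, without using the matroid structure theorem. As an application, their description of the highly connected 1-flowing matroids holds unconditionally.
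\end{abstract}

\maketitle

\section{Introduction}

Grace and van Zwam \cite{gz17} determined the simplest ways in which a highly connected binary matroid can fail to be graphic. They worked with frame templates, which Geelen, Gerards, and Whittle \cite{ggw15} introduced to describe low-rank perturbations of frame matroids. Their main theorem \cite[Theorem 3.19]{gz17} lists five binary templates. It says that every binary template is trivial, or lies above one of the five in a certain preorder, or gives rise to no large highly connected matroid. Each of the five generates, under minors, all even-cycle matroids with a blocking pair \cite[Lemmas 3.8, 4.5, and 4.7]{gz17}.

The passage from templates to matroids rests on a structure theorem announced in \cite{ggw15}. To our knowledge its proof has not appeared, and its original formulation for vertical connectivity is false in general \cite{gz18}. Later work over other fields, such as \cite{cgoz}, is conditional in the same way. Here we prove the matroid statement directly, for all matroids, and with the least possible connectivity. We need some definitions to state it.

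A matroid is \textit{vertically $k$-connected} if every partition $(A,B)$ of its ground set with $r(A)+r(B)-r(M)<k-1$ has a spanning side. A $3$-connected matroid is \textit{internally $4$-connected} if every $3$-separation has a side of size three. We call it \textit{nearly $4$-connected} if every $3$-separation has a side of rank two or corank two. The last notion is self-dual. It includes all internally $4$-connected matroids and all simple vertically $4$-connected matroids.

Extensions and coextensions are always by one element. For $n\geq4$, consider the following matroids; the notation for the first three is that of Geelen and Nelson \cite{gn15}.
\begin{itemize}
\item $\Msq{n}$ is the binary extension of $M(K_n)$ that completes an $M(K_4)$ to a Fano plane.
\item $\Mtri{n}$ is obtained from $M(K_n)$ by adding a point freely on the line of a triangle.
\item $\Mfree{n}$ is the free extension of $M(K_n)$.
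\item $L_n$ is the free coextension of $M(K_n)$.
\end{itemize}
Each is a minor of the next member of its family. The minors of the matroids $\Msq{n}$ are exactly the even-cycle matroids with a blocking pair \cite[Lemma 4.1]{gn15}. Our main result is the following.

\begin{theorem}\label{main}
For every $n\geq4$ there is an integer $m$ such that every nearly $4$-connected matroid with an $M(K_m)$-minor is graphic or has a minor isomorphic to $\Msq{n}$, $\Mtri{n}$, $\Mfree{n}$, or $L_n$.
\end{theorem}

All four families are needed (Proposition~\ref{needed}), and so is the connectivity. Consider the $3$-sum of $M(K_m)$ and $F_7$, which is $3$-connected, binary, and nongraphic. Let $Q$ be the set of four elements that come from $F_7$. Deleting or contracting any element of $Q$ leaves a graphic matroid, so $Q$ is a $3$-separating set in every nongraphic minor. Hence no minor is isomorphic to $\Msq{n}$ with $n\geq5$. The other three families are nonbinary.

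Most of the work goes into the next theorem, in which only boundedly many vertices of the clique are lost.

\begin{theorem}\label{oneelement}
Let $n\geq7$, and let $M$ be a nearly $4$-connected nongraphic matroid with an $M(K_{n+7})$-minor. Then, for some $t\geq n$, the matroid $M$ has a minor that is either a nongraphic extension of $M(K_t)$ or an internally $4$-connected nongraphic coextension of $M(K_t)$.
\end{theorem}

We have not optimized the constant $7$. For general matroids our value of $m$ in Theorem~\ref{main} comes from Ramsey's theorem, but over a finite field we obtain the asymptotically best value. Let $f_q(n)$ be the least $m$ such that every nearly $4$-connected nongraphic $\GF(q)$-representable matroid with an $M(K_m)$-minor has a minor isomorphic to $\Msq{n}$ or $\Mtri{n}$.

\begin{theorem}\label{sharp}
For every prime power $q$,
\[f_q(n)=(1+o(1))\,n\sqrt{\log_{q/(q-1)}n}\qquad\text{as }n\to\infty.\]
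\end{theorem}

For binary matroids only $\Msq{n}$ can occur, and the threshold is $(1+o(1))\,n\sqrt{\log_2n}$. A theorem of Davies, Hatzel, Knauer, McCarty, and Ueckerdt \cite{dhkmu} allows us to trade the clique minor for more connectivity.

\begin{theorem}\label{finitefield}
For every prime power $q$ and every $n\geq4$ there is an integer $k$ with the following property. Every vertically $k$-connected $\GF(q)$-representable matroid of rank at least $k$ is graphic, is cographic, or has a minor isomorphic to $\Msq{n}$, $\Mtri{n}$, or the dual of one of these.
\end{theorem}

For $q=2$, this is the conclusion that \cite{gz17} reaches by way of the structure theorem. In particular, the following statement, which is \cite[Theorem 1.4]{gz17}, no longer depends on that theorem.

\begin{corollary}\label{flowing}
There are integers $k$ and $l$ such that a simple vertically $k$-connected 1-flowing matroid on at least $l$ elements must be graphic or cographic.
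\end{corollary}

The closest unconditional results known to us are of two kinds. Geelen and Nelson \cite{gn15} find a nongraphic extension of a clique under the assumption that the matroid is denser than a clique and has no long line as a minor. They also reduce such extensions to the first three families. We use that reduction, and our Lemma~\ref{linking} follows their method of linking a set to a clique. Secondly, Seymour's theorem on triples in circuits \cite{s86} implies that a vertically $4$-connected matroid with a modular $M(K_4)$-restriction is graphic. This was observed by Kapadia \cite{k13}; see also \cite{ggw26}, where Seymour's theorem is generalized to representable matroids. Our Lemma~\ref{modular} is a variant of that observation. The difficulty in Theorem~\ref{oneelement} is that the clique is only a minor, and the reason why $M$ is nongraphic need not be confined to any small set.

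Section~\ref{prelim} collects the tools we use. Section~\ref{reducing} proves Theorem~\ref{oneelement}. In Section~\ref{unavoidable} we deduce Theorems~\ref{main} and~\ref{sharp}, and Section~\ref{applications} treats templates and 1-flowing matroids.

\section{Preliminaries}\label{prelim}

Our notation follows Oxley \cite{o11}. We write $A+e$ for $A\cup\{e\}$ and $M.A$ for $M/(E(M)-A)$. A \textit{clique} is a matroid $M(K_t)$, and we speak of its vertices and edges. Since a graph or its complement is connected, every bipartition of a clique has a spanning side. If a clique spans $e$, then its extension by $e$ is graphic exactly when $e$ is a loop or is parallel to an edge. We use without comment Whitney's theorem that a simple $3$-connected graph is determined by its cycle matroid.

Let $\sqcap_M(X,Y)=r(X)+r(Y)-r(X\cup Y)$. The sets $X$ and $Y$ are \textit{skew} if this is zero. For disjoint sets $X$, $X'$, and $Y$,
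\begin{equation}\label{chain}
\sqcap_M(X\cup X',Y)=\sqcap_M(X,Y)+\sqcap_{M/X}(X',Y).
\end{equation}
The connectivity function is
\[\lambda_M(A)=\sqcap_M(A,E(M)-A)=r(M|A)-r(M.A).\]
It is symmetric and submodular, and it does not increase under minors. If $N$ is $M\del z$ or $M/z$ and $A\subseteq E(N)$, then $\lambda_M(A+z)\leq\lambda_N(A)+1$. For a graph $G$ we abbreviate $r_{M(G)}$ and $\lambda_{M(G)}$ to $r_G$ and $\lambda_G$.

We use Tutte's Linking Theorem in the form given by Geelen, Gerards, and Whittle \cite{ggw07}; see also \cite[Theorem 2.4]{gn15}.

\begin{theorem}\label{tutte}
Let $X$ and $Y$ be disjoint sets in a matroid $M$. Then $M$ has a minor $N$ on $X\cup Y$ such that $N|X=M|X$, $N|Y=M|Y$, and $\lambda_N(X)=\min\{\lambda_M(Z):X\subseteq Z\subseteq E(M)-Y\}$.
\end{theorem}

The next three statements are due to Seymour \cite{s80,s81b,s86}.

\begin{theorem}\label{seymour}
Let $M$ be a $3$-connected matroid.
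\begin{itemize}
\item[(i)] If $M$ has a proper minor isomorphic to $M(K_t)$, where $t\geq5$, then some single-element deletion or contraction of $M$ is $3$-connected and has an $M(K_t)$-minor.
\item[(ii)] If $M$ is nonbinary, then any two elements lie in a $U_{2,4}$-minor.
\item[(iii)] If $M$ is binary and internally $4$-connected, and three elements lie in no common circuit, then either they form a cocircuit or $M$ is graphic.
\end{itemize}
\end{theorem}

The following is \cite[Theorem 1.4 and Lemma 3.1]{gn15}, slightly weakened.

\begin{theorem}[Geelen and Nelson]\label{gn}
Let $n\geq4$, and let $M$ be a nongraphic extension of $M(K_t)$ by $e$.
\begin{itemize}
\item[(i)] If $t>2n^2$, then $M$ has a minor isomorphic to $\Msq{n}$, $\Mtri{n}$, or $\Mfree{n}$.
\item[(ii)] If $e$ is spanned by a complete subgraph on at most $t-n$ vertices, then $M$ has a minor isomorphic to $\Msq{n}$ or $\Mtri{n}$.
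\end{itemize}
\end{theorem}

To recognize graphic matroids we use a criterion of Seymour \cite{s81c}.

\begin{lemma}\label{stars}
Let $G$ be a connected loopless graph with edge set $E(M)$, and let $r(M)=|V(G)|-1$. If $E(G-v)$ is a flat of $M$ for every vertex $v$, then $M=M(G)$.
\end{lemma}

\begin{proof}
Adding a pendant edge to an independent set of $M$ keeps it independent. Thus forests are independent. An independent cycle would extend in this way to an independent set of size $|V(G)|$, so cycles are dependent.
\end{proof}

\begin{lemma}\label{preserve}
Let $N$ be a minor of $M$, and let $A\subseteq E(N)$ satisfy $\lambda_N(A)=\lambda_M(A)$.
\begin{itemize}
\item[(i)] For all $X\subseteq A$, we have $N|X=M|X$ and $N.X=M.X$, and hence $\lambda_N(X)=\lambda_M(X)$.
\item[(ii)] Suppose that $M$ is $3$-connected, $N$ is simple, and $N\del A$ is a clique on at least three vertices. Then $N$ is $3$-connected.
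\end{itemize}
\end{lemma}

\begin{proof}
The matroid $N|A$ is a quotient of $M|A$, and $M.A$ is a quotient of $N.A$. The hypothesis forces equal ranks in both cases, so $N|A=M|A$ and $N.A=M.A$. This gives (i).

For (ii), let $(X,Y)$ partition $E(N)$ with $\lambda_N(X)\leq1$. We may assume that $Y-A$ spans the clique. Then $X-A\subseteq\cl_N(Y)$, so $|X-A|\leq\lambda_N(X)$ and $\lambda_M(X\cap A)=\lambda_N(X\cap A)\leq\lambda_N(X)$. As $M$ is $3$-connected, $|X\cap A|\leq\lambda_N(X)$. So if $|X|>\lambda_N(X)$, then $\lambda_N(X)=1$ and $X=\{a,e\}$ with $a\in A$ and $e\in\cl_N(Y)$. Since $r_N(X)=2$, the set $Y$ is not spanning, and so $a$ is a coloop of $N$. This contradicts $\lambda_N(\{a\})=\lambda_M(\{a\})=1$.
\end{proof}

Let $M$ be a coextension of $M(K_t)$ by $x$. A set $F\subseteq E(K_t)$, or the subgraph it forms, is \textit{balanced} if $M|F=(M/x)|F$. When $x$ is not a loop, this means that $x\notin\cl_M(F)$. A \textit{blocking pair} is a pair of vertices whose deletion leaves a balanced subgraph.

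\begin{lemma}\label{blocking}
Let $M$ be a coextension of $M(K_t)$ by $x$, where $t\geq4$. If there is no blocking pair, then $M$ is nongraphic and internally $4$-connected.
\end{lemma}

\begin{proof}
Clearly $x$ is not a loop. If $M=M(G)$, then deleting the vertex of $G/x$ obtained by contracting $x$ leaves a balanced subgraph. So $M$ is nongraphic.

Suppose that $M$ is not internally $4$-connected. Then there is a partition $(P,B)$ with $k=\lambda(P)\leq2$ in which both sides have more than $\binom{k+1}{2}$ elements. We may assume that $B-x$ spans $M/x$. If $B$ spans $M$, then $r(P)=k$. Since $M/x$ is simple and graphic, this gives $|P|\leq\binom{k+1}{2}$, whether or not $x\in P$. So $B$ does not span $M$. Thus $x\in P$, the set $B$ is balanced, and $r_{M/x}(P-x)=k\leq2$. Two vertices now cover $P-x$, and they form a blocking pair.
\end{proof}

\section{Reducing a Separation}\label{reducing}

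In this section we prove Theorem~\ref{oneelement}. We first show that, in a counterexample, the parts cut off from the clique by separations of low order behave like graphs. It will follow that a minimal counterexample is one element away from graphic in two different ways, and such a matroid can be analyzed directly.

Let $K\cong M(K_t)$ be a minor of $M$, where $t\geq7$. A set $A\subseteq E(M)$ is \textit{small}, with respect to $K$, if it contains at most six elements of $K$. Suppose that $\lambda_M(A)\leq3$. One of $E(K)\cap A$ and $E(K)-A$ spans $K$, and the other has rank at most $\lambda_M(A)$ in $K$. Since $|E(K)|\geq21$, exactly one of $A$ and $E(M)-A$ is small. If $A$ is small, then $E(K)-A$ spans $K$. If moreover $\lambda_M(A)\leq2$, then $A$ contains at most three elements of $K$.

\begin{definition}
A set $A\subseteq E(M)$ is a \textit{graphic side} of $M$ if there are a graph $H$ with edge set $A$ and a set $S\subseteq V(H)$ such that $M|A=M(H)$ and $M.A=M(H/S)$. Here $H/S$ is obtained by identifying the vertices of $S$. We always discard isolated vertices of $H$.

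The pair $(M,K)$ is \textit{locally graphic} if every small set $P$ such that $\lambda_M(P)\leq2$ and $E(M)-P$ is a flat is a graphic side.
\end{definition}

If $M$ is internally $4$-connected, then $(M,K)$ is locally graphic for every $K$. Indeed, a nonempty set $P$ as in the definition is then an independent triad, and we take $H=K_{1,3}$ with $S$ its set of leaves.

Let $A$, $H$, and $S$ be as in the definition. For $X\subseteq A$, let $\pi(X)$ be the partition of $S$ induced by the components of the graph $(V(H),X)$. Then
\begin{equation}\label{partition}
\sqcap_M(X,E(M)-A)=r_H(X)-r_{H/S}(X)=|S|-|\pi(X)|.
\end{equation}
Let $U$ be the set of vertices incident with $X$ that lie in $S$ or are also incident with $A-X$. A graph for $M.X$ is obtained from the subgraph formed by $X$ by identifying only vertices of $U$. Hence
\begin{equation}\label{boundary}
\lambda_M(X)\leq\max\{|U|-1,0\}.
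\end{equation}

\begin{lemma}\label{sides}
Let $A$ be a graphic side of $M$, with $H$ and $S$ as above.
\begin{itemize}
\item[(i)] If $e\in A$, then $A-e$ is a graphic side of $M\del e$ and of $M/e$. If also $e\in\cl(E(M)-A)$, then $A-e$ is a graphic side of $M$.
\item[(ii)] If $M$ is $3$-connected, $\lambda_M(A)=2$, and $|A|\geq3$, then $H$ is connected and $|S|=3$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), use $H\del e$ and $H/e$. In the last case $e$ is a loop of $M.A$, so $H\del e$ serves again. For (ii), inequality \eqref{boundary} shows that every component of $H$ has at least two vertices in $S$, and that a component with exactly two is a single edge. By \eqref{partition}, $|S|$ exceeds the number of components by two. So either $H$ is connected and $|S|=3$, or $|A|=2$.
\end{proof}

The next lemma replaces a graphic side by a triangle. For binary matroids this is the usual decomposition into a $3$-sum.

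\begin{lemma}\label{reduce}
Let $M$ be $3$-connected but not internally $4$-connected, with a minor $K\cong M(K_t)$, where $t\geq7$. Suppose that every small set $P$ with $\lambda_M(P)\leq2$ is a graphic side. Then $M$ has a $3$-connected proper minor $M'$, with a minor $K'\cong K$, such that $(M',K')$ is locally graphic and $M$ is graphic if $M'$ is.

If $K$ is a restriction of $M$, then we may take $K'=K$ and take $M'$ to be a restriction of $M/F$ for some set $F$ skew to $E(K)$.
\end{lemma}

\begin{proof}
Choose a maximal small set $P$ with $\lambda_M(P)=2$ and $|P|\geq4$, and let $B=E(M)-P$. By maximality, $P$ is a flat. Take $H$ and $S$ for $P$. Then $H$ is simple and connected, and $|S|=3$.

By \eqref{boundary}, every vertex outside $S$ has degree at least three. A tree with this property has at most three edges, so $H$ has a cycle $Z$. A set of at most two vertices separating $S$ from $Z$ would, by \eqref{boundary}, give a set $X\supseteq E(Z)$ in $P$ with $\lambda_M(X)\leq1$. So there are three disjoint paths from $S$ to $Z$. It follows that $H$ has a forest $F$, joining no two vertices of $S$, such that the vertices of $S$ are pairwise adjacent in $H/F$. Let $L$ consist of one edge of $H/F$ for each pair in $S$, choosing an edge that joins the pair in $H$ whenever there is one. Put $M'=(M/F)|(B\cup L)$.

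By \eqref{partition}, $F$ is skew to $B$, and $L$ is a triangle of $M'$ spanned by $B$. Thus $\lambda_{M'}(B)=2$. Since $P$ is a flat, $M'$ is simple, so it is $3$-connected by Lemma~\ref{preserve}. It is a proper minor because $|P|\geq4$.

We claim that, for $X\subseteq P$ and $Y\subseteq B$, the value $\sqcap_M(X,Y)$ depends only on $\pi(X)$ and $Y$. If $X\subseteq X'\subseteq P$ and $\pi(X)=\pi(X')$, then $X'-X$ is skew to $B$ in $M/X$ by \eqref{chain} and \eqref{partition}. Hence $\sqcap_M(X,Y)=\sqcap_M(X',Y)$. If $\pi(X)$ has three blocks, compare $X$ with $\emptyset$. If it has one block, compare $X$ with $P$. If its blocks are $\{s\}$ and $\{s',s''\}$, then $X$ contains a path $Q$ from $s'$ to $s''$ avoiding $s$. Compare $X$ with $Q$, and $Q$ with $E(H-s)$. This proves the claim.

Let $\overline X$ be the set of elements of $L$ whose pair of vertices lies in a block of $\pi(X)$. Since $\pi(F\cup\overline X)=\pi(X)$, the claim gives $\sqcap_M(X,Y)=\sqcap_{M'}(\overline X,Y)$. That is,
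\begin{equation}\label{glue}
r_M(X\cup Y)=r_H(X)+r_{M'}(\overline X\cup Y)-r_{M'}(\overline X).
\end{equation}
If $M'=M(G')$, then \eqref{glue} is the rank function of the graph obtained by gluing $H$ to $G'\del L$ along the vertices of the triangle $L$. So $M$ is graphic if $M'$ is.

Write $K=M/C\del D$, and let $C_P=C\cap P$ and $R=E(K)\cap P$. The set $B$ spans $R$ in $M/C_P$, and $K$ is simple. So in $H/C_P$ the edges of $R$ join distinct pairs of distinct blocks of $\pi(C_P)$. Choose $R'\subseteq L$ joining the same pairs of blocks. By \eqref{glue}, there is an isomorphism from $(M/C_P)|(B\cup R)$ to $(M'/\overline{C_P})|(B\cup R')$ that fixes $B$. Hence $M'$ has a minor $K'\cong K$ with $E(K')\cap B=E(K)\cap B$. If $K$ is a restriction of $M$, then $R\subseteq\cl_M(B)$, so $R\subseteq L$ and $F$ is skew to $E(K)$. In that case we take $K'=K$.

Finally, let $P'$ be small with respect to $K'$, with $\lambda_{M'}(P')\leq2$, and suppose that $B'=E(M')-P'$ is a flat. If $L\subseteq B'$, then $P'\subseteq B$, and Lemma~\ref{preserve}(i) shows that $P'$ is a graphic side of $M$ and so of $M'$. Otherwise $|L\cap B'|\leq1$, so $P'$ spans $L$. Applying Lemma~\ref{preserve}(i) to $B'-L$ gives
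\[\lambda_M(P'\cup P)=\lambda_{M'}(P'\cup L)\leq2.\]
The set $P'\cup P$ contains at most six elements of $K$, so it is a graphic side of $M$. By Lemma~\ref{sides}(i), $P'\cup L$ is a graphic side of $M'$. If $L\cap B'=\{\ell\}$, then $\ell\in\cl_{M'}(B'-\ell)$, since otherwise $\lambda_{M'}(P'\cup L)\leq1$. So Lemma~\ref{sides}(i) shows that $P'$ is a graphic side of $M'$.
\end{proof}

A clique restriction $K$ of $M$ is \textit{modular} if $(M/X)|(E(K)+e)$ is graphic whenever $X$ is skew to $E(K)$ and $e\notin X$.

\begin{lemma}\label{modular}
Let $M$ be $3$-connected, with a modular restriction $K\cong M(K_t)$, where $t\geq7$. Then $M$ is binary. If $(M,K)$ is locally graphic, then $M$ is graphic.
\end{lemma}

\begin{proof}
Let $X\subseteq E(M)$, and let $X_0$ be a maximal subset of $X$ skew to $E(K)$. In $M/X_0$, the closure of $E(K)$ contains $X-X_0$ and consists of $K$ together with loops and parallel elements. Therefore
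\begin{equation}\label{span}
\text{the restriction of $M/X$ to the closure of $E(K)-X$ is graphic.}
\end{equation}
In particular, no $U_{2,4}$-minor contains two elements of $K$. By Theorem~\ref{seymour}(ii), $M$ is binary.

Suppose that $(M,K)$ is locally graphic. We use induction on $|E(M)|$. First we show that every small set $P$ with $\lambda(P)\leq2$ is a graphic side. Let $B=E(M)-P$ and $P_0=P-\cl(B)$. If $P_0=\emptyset$, then $M|P$ is a restriction of a triangle and $M.P$ has rank zero, so we may take $S=V(H)$. Otherwise $P_0$ contains a cocircuit, so $|P_0|\geq3$ and $\lambda(P_0)=\lambda(P)=2$. Hence $P_0$ spans $P$. Also $P_0$ is a graphic side, with $H$ connected and $|S|=3$. In a binary representation, the spans of $P_0$ and $B$ meet in a $2$-dimensional space. Its nonzero vectors are the sums along paths of $H$ joining the three pairs in $S$. So each element of $P-P_0$ can be added to $H$ as an edge between two vertices of $S$, as required.

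If $M$ is not internally $4$-connected, apply Lemma~\ref{reduce}. The clique $K$ is still a modular restriction of $M'$, so $M'$ is graphic by induction, and so is $M$.

Now let $M$ be internally $4$-connected, and let $e,f,g$ be three edges of $K$ at one vertex. They do not form a cocircuit. Suppose that they lie in a circuit $Z$. Choose $h\in Z-\{e,f,g\}$ and contract $Z-\{e,f,g,h\}$. Then $h$ is represented by the sum of $e$, $f$, and $g$, so it forms a Fano plane with the $M(K_4)$ containing them. This contradicts \eqref{span}. By Theorem~\ref{seymour}(iii), $M$ is graphic.
\end{proof}

For the rest of this section, fix $n\geq7$.

\begin{definition}
A matroid is \textit{tame} if, for every $t\geq n$, it has no minor that is a nongraphic extension of $M(K_t)$ or an internally $4$-connected nongraphic coextension of $M(K_t)$.

A small set $A$ is \textit{linked} if $\lambda(A)\leq3$ and $\lambda(A')\geq\lambda(A)$ for every small set $A'\supseteq A$.
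\end{definition}

Graphic matroids are tame, and minors of tame matroids are tame.

\begin{lemma}\label{linking}
Let $M$ be tame, with a minor $K\cong M(K_m)$, where $m\geq n+6$. Let $A$ be linked. Then $M$ has a minor $N$ containing $A$ such that $\lambda_N(A)=\lambda_M(A)$ and $N\del A\cong M(K_t)$ for some $t\geq m-6$.
\end{lemma}

\begin{proof}
We use induction on $|E(M)|$. Let $k=\lambda_M(A)$ and $K=M/C\del D$. Suppose that $A_1$ and $A_2$ are small sets containing $A$, each with connectivity $k$. Then $\lambda(A_1\cap A_2)\geq k$, so $\lambda(A_1\cup A_2)\leq k$. This union misses more than six elements of $K$, so it is small. Thus there is a largest small set $\widehat A\supseteq A$ with $\lambda(\widehat A)=k$.

Suppose that $z\in(C\cup D)-\widehat A$. Let $M'$ be $M/z$ if $z\in C$, and $M\del z$ otherwise. If a small set $A'\supseteq A$ had $\lambda_{M'}(A')<k$, then $\lambda_M(A'+z)\leq k$, giving $z\in\widehat A$. So $A$ is linked in $M'$, with $\lambda_{M'}(A)=k$, and we are done by induction. We may therefore assume that $C\cup D\subseteq\widehat A$.

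Let $B=E(M)-\widehat A$ and $j=r_K(\widehat A\cap E(K))$. As $B$ spans $K$, equation \eqref{chain} gives $\sqcap_M(C,B)\leq k-j$. Deleting at most $j$ vertices from $K$ leaves a complete subgraph with edge set $F_0\subseteq B$. Write $C=\{c_1,\dots,c_p\}$ and $M_i=M/\{c_1,\dots,c_i\}$. The rank of $F_0$ drops at no more than $k-j$ of the steps from $M_{i-1}$ to $M_i$. At every other step, $M_{i-1}|F_0=M_i|F_0$.

Starting from $i=p$ and $F=F_0$, we decrease $i$ while maintaining a complete subgraph $F\subseteq F_0$ with $M_i|F=K|F$. At a step where the rank of $F_0$ drops, $M_{i-1}|(F+c_i)$ is a coextension of a clique. By tameness and Lemma~\ref{blocking}, it has a blocking pair, which we delete from $F$. In total we delete at most $j+2(k-j)\leq6$ vertices, so every clique considered has at least $n$ vertices. We end with $M|F\cong M(K_t)$, where $t\geq m-6$.

If $A\subseteq Z\subseteq E(M)-F$ and $\lambda(Z)<k$, then $Z$ is small, because its complement is not. This is impossible, as $A$ is linked. Now apply Theorem~\ref{tutte} to $A$ and $F$.
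\end{proof}

\begin{lemma}\label{local}
Let $M$ be $3$-connected and tame, with a minor $K\cong M(K_m)$, where $m\geq n+6$. Let $A$ be linked. Then $M.A$ is binary. If $(M,K)$ is locally graphic, then $A$ is a graphic side.
\end{lemma}

\begin{proof}
Take $N$ from Lemma~\ref{linking}, and let $K'=N\del A$. Obtain $N_0$ from $N$ by deleting the elements of $A$ that are parallel to elements of $K'$. For $X\subseteq A\cap E(N_0)$ we have $\lambda_{N_0}(X)=\lambda_N(X)=\lambda_M(X)$. So $N_0$ is $3$-connected by Lemma~\ref{preserve}. By tameness, $K'$ is modular in $N_0$. By Lemma~\ref{modular}, $N_0$ is binary, and hence so are $N$ and $N.A=M.A$.

Suppose that $(M,K)$ is locally graphic. Let $P\subseteq E(N_0)$ be small with respect to $K'$, with $\lambda_{N_0}(P)\leq2$ and with a flat as its complement. That flat contains $E(K')$, so $P\subseteq A$. Thus $N_0|P=M|P$ and $N_0.P=M.P$. In particular $M.P$ is loopless, so $E(M)-P$ is a flat. Hence $P$ is a graphic side of $M$, and so of $N_0$.

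By Lemma~\ref{modular}, $N_0$ is graphic, so $N=M(G)$ for some graph $G$. Let $S$ be the vertex set of $K'$ in $G$, and let $H=G\del E(K')$. Then $M|A=N|A=M(H)$ and $M.A=N.A=M(H/S)$.
\end{proof}

We now consider matroids that become graphic when either of two elements is removed.

\begin{lemma}\label{pair}
Let $M$ be tame and internally $4$-connected, with distinct elements $x$ and $z$. Let $M_x\in\{M\del x,M/x\}$ and $M_z\in\{M\del z,M/z\}$, and let $M_0$ be the result of both removals. Suppose that $M_x$ and $M_z$ are graphic, and that $M_0$ is $3$-connected with a minor $K\cong M(K_{n+7})$. Then $M$ is graphic.
\end{lemma}

\begin{proof}
Suppose that $M$ is nongraphic. Write $M_0=M(G_0)$, where $G_0$ is simple and $3$-connected. The matroids $M_x$ and $M_z$ are connected, so they are represented by $2$-connected loopless graphs. Each such graph yields $G_0$ when the second element is removed. Smallness refers to $K$ throughout.

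We will twice use the following consequence of Lemma~\ref{linking}.
\begin{itemize}
\item[($*$)] Let $G$ be a connected graph, and let $T$ be a set of three or four vertices. Form $G^+$ by adding a set $A$ of new edges making a complete graph on $T$. Suppose that $K$ is a minor of $M(G^+)$ and that $A$ is linked. Then $V(G)$ can be partitioned into $t\geq n+1$ connected, pairwise adjacent sets, each containing at most one vertex of $T$.
\end{itemize}
Indeed, $\lambda_{G^+}(A)=|T|-1$. So in the minor given by Lemma~\ref{linking}, the set $A$ has rank $|T|-1$ and is spanned by the clique. Thus $G$ has a $K_t$-minor with the vertices of $T$ in different branch sets. Since $G$ is connected, the branch sets can be enlarged to cover $V(G)$.

\medskip\noindent\textit{Case 1: both elements are deleted.}
Both $M_x$ and $M_z$ are represented by adding an edge to $G_0$. Let $G$ be $G_0$ with both edges added. For each vertex $w$, the closure of $E(G_0-w)$ in $M$ is $E(G-w)$. So $M=M(G)$ by Lemma~\ref{stars}, a contradiction.

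\medskip\noindent\textit{Case 2: exactly one element is deleted.}
By symmetry, $M\del x=M(G)$ with $G/z=G_0$, and $M/z=M(G_0+x)$. Each set $E(G-w)$ is a hyperplane of $M\del x$. Let
\[T=\{w\in V(G):x\notin\cl_M(E(G-w))\},\]
and choose $G$ so that $|T|$ is least. A vertex that is not an end of $z$ lies in $T$ exactly when it is an end of $x$ in $G_0+x$. Thus $|T|\leq4$.

Let $\delta(w)$ be the set of edges of $G$ at $w$. Then $\delta(w)+x$ is a cocircuit of $M$ if $w\in T$, and $\delta(w)$ is a cocircuit otherwise. By orthogonality, if $J+x$ is a circuit of $M$, then
\begin{equation}\label{leaves}
\text{the forest $J$ meets every vertex of $T$ and has all its leaves in $T$.}
\end{equation}
In particular $|T|\geq2$. If $|T|=2$, then adding $x$ as an edge between the vertices of $T$ gives a graph for $M$, by Lemma~\ref{stars}. So $|T|\in\{3,4\}$. Moreover, every tree of $G$ containing $T$ spans $x$. To see this, extend it to a spanning tree and apply \eqref{leaves} to the fundamental circuit of $x$.

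Form $G^+$ and $A$ as in ($*$). We show that $A$ is linked. Suppose that $A_1\subseteq E(G)$ is small and $\lambda_{G^+}(A\cup A_1)<|T|-1$. If $T$ lies in one component of $A_1$, then $A_1$ spans $x$. Otherwise $r_{G^+}(A\cup A_1)>r_G(A_1)$. In both cases $r_M(A_1+x)\leq r_{G^+}(A\cup A_1)$, and so $\lambda_M(A_1+x)<|T|-1$. Since $M$ is internally $4$-connected, $|A_1|\leq2$, and $A_1=\emptyset$ if $|T|=3$. On the other hand,
\[\lambda_{G^+}(A\cup A_1)=r_{G^+}(A\cup A_1)-\bigl(r(M(G))-r_G(E(G)-A_1)\bigr).\]
It follows that $A_1$ is a $2$-edge cut of $G$, that $|T|=4$, and that both edges of $A_1$ have their ends in $T$.

The graph $G$ arises from $G_0$ by splitting a vertex, so it is either $3$-connected or obtained from $G_0$ by subdividing one edge. Hence $A_1=\{z,y\}$, where $z=wa$, $y=wb$, the vertex $w$ has degree two, and $T=\{w,a,b,c\}$. In $G_0+x$, the edge $x$ joins $b$ and $c$. Interchange the labels $y$ and $z$ to get another graph $\widetilde G$ for $M\del x$. Then $E(\widetilde G-a)=E(G-\{a,w\})+z$. This set spans $x$, because $G-\{a,w\}$ is a connected subgraph of $G_0$ containing $b$ and $c$. So the set corresponding to $T$ for $\widetilde G$ is contained in $\{w,b,c\}$, contrary to the choice of $G$. Thus $A$ is linked.

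Take the partition given by ($*$). Let $C$ be the union of spanning trees of its parts, and let $R$ consist of one edge between each two parts. Then $(M/C)|(R+x)$ is an extension of $M(K_t)$ in which $R$ spans $x$. It is graphic by tameness. So $M$ has a circuit $J+x$ with $J\subseteq C+e$ for some $e\in R$. As $|T|\geq3$, some part meets $T$ and contains no end of $e$. By \eqref{leaves}, $J$ has a component inside that part, and this component has two leaves in $T$. But the part contains only one vertex of $T$, a contradiction.

\medskip\noindent\textit{Case 3: both elements are contracted.}
Let $M/x=M(G_1)$ and $M/z=M(G_2)$. The graphs $G_1$ and $G_2$ each arise by splitting a vertex of $G_0$. Suppose first that these vertices differ, and let $G$ be the result of both splits. The edges at any vertex of $G$ are the edges at a vertex of $G_1$ or $G_2$, so they form a cocircuit of $M$. By Lemma~\ref{stars}, $M=M(G)$, a contradiction.

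So the same vertex $u$ is split. Partition the edges of $G_0$ at $u$ into sets $E_{ij}$, for $i,j\in\{1,2\}$, as follows. The edges at the two ends of $z$ in $G_1$ are $(E_{i1}\cup E_{i2})+z$, and the edges at the two ends of $x$ in $G_2$ are $(E_{1j}\cup E_{2j})+x$. Each of these four unions is nonempty. Form $G'$ from $G_0$ by replacing $u$ with four vertices $u_{ij}$, where $u_{ij}$ receives the edges of $E_{ij}$.

We claim that if $E_{12}$ and $E_{21}$ are nonempty, then $M\del E_{22}=M(G'')$, where $G''$ is obtained from $G'-u_{22}$ by adding $x=u_{11}u_{12}$ and $z=u_{11}u_{21}$. We have $G''/x=G_1\del E_{22}$ and $G''/z=G_2\del E_{22}$. So the hypotheses of Lemma~\ref{stars} hold, except possibly at $u_{11}$.

Let $F=E(G_0-u)$. The ranks of $F+x$, $F+z$, and $F+x+z$ are $r(M)-2$, $r(M)-2$, and $r(M)-1$. By submodularity, $M/F$ has rank three. It has lines $\ell_i=(E_{i1}\cup E_{i2})+x$ and $\ell'_j=(E_{1j}\cup E_{2j})+z$, and it is loopless since no element is on all four. So each nonempty set $E_{ij}=\ell_i\cap\ell'_j$ is a point. The line through $E_{12}$ and $E_{21}$ meets $\ell_1$ only in $E_{12}$, and meets $\ell'_1$ only in $E_{21}$. It therefore avoids $E_{11}+x+z$. Hence $E(G''-u_{11})$ is a flat of $M\del E_{22}$, which proves the claim.

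If some $E_{ij}$ is empty, then by symmetry we may assume it is $E_{22}$, and the claim shows that $M$ is graphic. So all four sets are nonempty, and the claim applies with any one of them in the role of $E_{22}$. Thus a cycle of $G'$ missing some $u_{ij}$ is a circuit of $M$. A cycle $Z$ through all four has $r_M(Z)\leq r_{G_0}(Z)+2=|Z|-2$. So all cycles of $G'$ are dependent in $M$, and $r_M(Y)\leq r_{G'}(Y)$ for all $Y\subseteq E(G')$. Also $G'$ is connected and $r(M(G'))=r(M)+1$.

Let $T=\{u_{11},u_{12},u_{21},u_{22}\}$, and form $G^+$ and $A$ from $G'$ as in ($*$), so that $G^+/A=G_0$. Suppose that $A_1\subseteq E(G')$ is small and $\lambda_{G^+}(A\cup A_1)\leq2$. Since
\[r_M(A_1+x+z)=r_{G_0}(A_1)+2=r_{G^+}(A\cup A_1)-1,\]
we obtain $\lambda_M(A_1+x+z)\leq\lambda_{G^+}(A\cup A_1)\leq2$. Hence $|A_1|\leq1$. But then $r_{G^+}(A\cup A_1)=3+|A_1|$, as $G_0$ is loopless, and so $\lambda_{G^+}(A\cup A_1)\geq3$. This contradiction shows that $A$ is linked.

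Take the partition given by ($*$), and let $U_{ij}$ be the part containing $u_{ij}$. Let $C$ be the union of spanning trees of the parts. Let $R$ consist of one edge between each two parts other than $U_{22}$. Let $e$ be an edge from $U_{22}$ to a part $W$ disjoint from $T$.

The edges of $C$ inside $U_{22}$ are coloops of $M(G_0)|(C\cup R)$, and so of $M|(C\cup R)$. The rest of $C\cup R$ lies in $G'-u_{22}$. By the claim, $(M/C)|R\cong M(K_{t-1})$. As $C$ is a forest of $G_0$, we have $r(M/C)=t-2$, so $R$ spans $e$ in $M/C$. Since $t-1\geq n$, tameness gives $f\in R$ with $e\in\cl_M(C+f)$. Considering $G_1/C$, we see that $f$ joins $U_{21}$ to $W$. Considering $G_2/C$, we see that $f$ joins $U_{12}$ to $W$. This is the final contradiction.
\end{proof}

\begin{theorem}\label{tamegraphic}
Let $M$ be $3$-connected and tame, with a minor $K\cong M(K_{n+7})$. If $(M,K)$ is locally graphic, then $M$ is graphic.
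\end{theorem}

\begin{proof}
Take a counterexample with $|E(M)|$ least. By $3$-connectivity, every small set $P$ with $\lambda(P)\leq2$ is linked, so it is a graphic side by Lemma~\ref{local}. By Lemma~\ref{reduce} and minimality, $M$ is internally $4$-connected. In particular, $(M,K_1)$ is locally graphic for every minor $K_1\cong K$.

Let $N\in\{M\del x,M/x\}$ be $3$-connected with a minor $K_1\cong K$. We claim that $N$ is graphic. Let $P$ be a nonempty set in $N$, small with respect to $K_1$, such that $\lambda_N(P)\leq2$ and $E(N)-P$ is a flat. Then $|P|\geq3$. So $P+x$ has at least four elements and $\lambda_M(P+x)\leq3$. Since $M$ is internally $4$-connected, $P+x$ is linked. By Lemma~\ref{local} it is a graphic side of $M$, so $P$ is a graphic side of $N$. Thus $(N,K_1)$ is locally graphic, and the claim follows by minimality.

By tameness, $|E(M)|\geq|E(K)|+2$. Two applications of Theorem~\ref{seymour}(i) give elements $x$ and $z$ such that, in the notation of Lemma~\ref{pair}, $M_x$ and $M_0$ are $3$-connected and have $M(K_{n+7})$-minors. By the claim, $M_x$ is graphic, and hence so is $M_0$. If $M_z$ is $3$-connected, it too is graphic by the claim. Otherwise $M_z$ is obtained from $M_0$ by adding $x$ as a loop, as a coloop, in parallel, or in series \cite[Proposition 8.2.7]{o11}, so again it is graphic. Lemma~\ref{pair} now gives a contradiction.
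\end{proof}

\begin{proof}[Proof of Theorem~\ref{oneelement}]
Suppose that $M$ is tame, and let $K\cong M(K_{n+7})$ be a minor. By Theorem~\ref{tamegraphic}, it suffices to show that $(M,K)$ is locally graphic. Let $P$ be a nonempty small set with $\lambda(P)\leq2$ whose complement $B$ is a flat. Then $|P|\geq3$ and $\lambda(P)=2$, so $r(P)=2+r(M.P)\geq3$. The set $B$ contains all but at most three elements of $K$, so its rank and corank exceed two. As $M$ is nearly $4$-connected, $P$ has corank two, and so $M.P\cong U_{|P|-2,|P|}$. This matroid is binary by Lemma~\ref{local}. Hence $P$ is an independent triad, which is a graphic side.
\end{proof}

\section{Unavoidable Minors}\label{unavoidable}

Theorem~\ref{gn} handles extensions of cliques, so it remains to study coextensions. We will prove Theorem~\ref{main} after two lemmas.

\begin{lemma}\label{balancedminor}
Let $n\geq4$, and let $M$ be an internally $4$-connected nongraphic coextension of $M(K_s)$ by $x$. There is a set $W$ of at most $39$ vertices with the following property. If $K_s-W$ has a balanced subgraph with a $K_{n+82}$-minor, then $M$ has a minor isomorphic to $\Msq{n}$ or $\Mtri{n}$.
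\end{lemma}

\begin{proof}
If there is a blocking pair, let $W$ be that pair, and let $M_1=M$.

Suppose there is none. A complete subgraph whose triangles are all balanced is spanned in $M$ by a star, so it is balanced. Hence any two vertices are avoided by an unbalanced triangle. Choose an unbalanced triangle $\Delta$. For each vertex $v$ of $\Delta$, choose an unbalanced triangle $\Delta_v$ avoiding $v$. For each vertex $w$ of $\Delta_v$, choose one avoiding both $v$ and $w$. Let $W$ be the set of vertices of these $13$ triangles. No two vertices meet them all.

Given a balanced subgraph as in the statement, contract spanning trees of its branch sets. Retain $x$, the edges inside $W$, one edge of the subgraph between each two branch sets, and one edge from each vertex of $W$ to each branch set. The result $M_1$ is a coextension of a clique with no blocking pair. By Lemma~\ref{blocking}, it is internally $4$-connected and nongraphic.

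In both cases, deleting $W$ from the clique $M_1/x$ leaves a clique $K$ on at least $n+82$ vertices that is a restriction of $M_1$. By Lemma~\ref{modular}, $K$ is not modular. So there are an independent set $X$ skew to $E(K)$ and an element $e$ such that $(M_1/X)|(E(K)+e)$ is nongraphic. We have $|X|\leq r(M_1)-r(K)\leq40$. Hence the set $U$ of vertices of $K$ incident with edges in $X+e$ has size at most $82$.

Choose a spanning tree of $K$ containing a spanning tree of the complete subgraph on $U$. Let $J+e$ be the fundamental circuit of $e$ in $M_1/X$. For a vertex of $K$ outside $U$, the edges of $M_1/x$ at that vertex form a cocircuit of $M_1$ avoiding $X+e$. By orthogonality, every leaf of $J$ is in $U$. So $J$ lies in the complete subgraph on $U$, and Theorem~\ref{gn}(ii) applies.
\end{proof}

The next lemma is in the spirit of the Ramsey theorem for biased graphs of Nelson and Park \cite{np18}. We include a short proof.

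\begin{lemma}\label{ramsey}
For all $n\geq4$ and $t\geq2$ there is an integer $s$ such that every coextension $M$ of a clique on at least $s$ vertices has an $L_n$-restriction or a balanced $K_{t,t}$-subgraph.
\end{lemma}

\begin{proof}
Order the vertices. By Ramsey's theorem, there is a set $V'$ of $\max\{2t,n+1\}$ vertices in which the balance of a cycle of length at most $n$ depends only on the relative order of the vertices around it. If no such cycle is balanced, then any $n$ vertices of $V'$ give an $L_n$-restriction.

Otherwise there is a balanced cycle on an initial segment of $V'$ of size at most $n$. Let $c$ be its largest vertex, and let $a$ and $b$ be the neighbors of $c$. Replacing $c$ by a later vertex $d$ gives another balanced cycle. The union of these two cycles has nullity at least two in $M$, so it is balanced. In particular, the cycle $acbd$ is balanced.

It follows that every $4$-cycle is balanced in the complete bipartite graph between the first $t$ and the next $t$ vertices of $V'$. This graph is then spanned in $M$ by a double star, so it is balanced.
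\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $s$ from Lemma~\ref{ramsey} with $t=n+82$, and let $m=\max\{2n^2+1,s+39\}+7$. Let $M$ be nearly $4$-connected and nongraphic, with an $M(K_m)$-minor, and apply Theorem~\ref{oneelement}. If it gives an extension, use Theorem~\ref{gn}(i). If it gives a coextension, take $W$ from Lemma~\ref{balancedminor} and apply Lemma~\ref{ramsey} to the vertices outside $W$. Either we find $L_n$, or we find a balanced $K_{t,t}$. The latter has a $K_t$-minor, so Lemma~\ref{balancedminor} applies.
\end{proof}

\begin{proposition}\label{needed}
Let $k,n\geq7$. Each of $\Msq{k}$, $\Mtri{k}$, $\Mfree{k}$, and $L_k$ is nearly $4$-connected and nongraphic, and has an $M(K_k)$-minor. None has as a minor the member with index $n$ of a different family.
\end{proposition}

\begin{proof}
The first three matroids are simple and nongraphic and are spanned by a clique, so they are nearly $4$-connected. For $L_k$, use Lemma~\ref{blocking}.

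The matroids $\Msq{n}$, $\Mtri{n}$, $\Mfree{n}$, and $L_n$ have minors $F_7$, $U_{2,4}$, $U_{n-1,n+1}$, and $U_{2,n}$, respectively. Since $\Msq{k}$ is binary and $\Mtri{k}$ is ternary, the last assertion holds for these two.

Every minor of $\Mfree{k}$ is graphic or is the truncation of a graphic matroid \cite[Lemma 4.3]{gn15}. Such a matroid is real-representable and has no $U_{2,7}$-minor. If its rank is at least three, it has no four-point line. This excludes $\Msq{n}$, $L_n$, and $\Mtri{n}$.

Finally, let $x$ be the coextension element of $L_k$. A nongraphic minor of $L_k$ is a restriction of some $L_k/C$ with $x\notin\cl(C)$. In $L_k/C$, every circuit spans the nonloop $x$. So there is no $M(K_4)$-restriction, as the four lines spanned by its triangles would be concurrent. The other three families are nongraphic and have such restrictions.
\end{proof}

We turn to Theorem~\ref{sharp}. We need Thomason's theorem on minors of dense graphs \cite{t01}, in the following form, which is the case of complete graphs in Thomason and Wales \cite[Theorem 1.6]{tw}.

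\begin{theorem}\label{thomason}
For every $\delta>0$, the following holds for all sufficiently large $t$ and all $p$ with $\delta<p<1-\delta$. Let $G$ be a graph on $s\geq t\sqrt{\log_{1/(1-p)}t}$ vertices with at least $(p+\delta)\binom{s}{2}$ edges and with connectivity at least $\delta s$. Then $G$ has a $K_t$-minor.
\end{theorem}

The lower bound below adapts the counting argument of Bollob\'as, Catlin, and Erd\H{o}s \cite{bce80}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\beta=q/(q-1)$, fix $0<\varepsilon<1$, and let $n$ be large. Up to row operations and column scaling, $M(K_s)$ has only one representation over $\GF(q)$. In it, the edge $ij$ is $b_i-b_j$, where the $b_i$ are unit vectors.

Thus a representable coextension by a nonloop $x$ has $x=(0,1)$ and $ij=(b_i-b_j,\gamma_{ij})$, for some scalars $\gamma_{ij}=-\gamma_{ji}$. For a map $\phi$ from the vertices to $\GF(q)$, let $G_\phi$ be the graph of edges with $\gamma_{ij}=\phi(i)-\phi(j)$. A set of edges is balanced exactly when some linear functional vanishes on it and has value $1$ on $x$. So the balanced subgraphs are the subgraphs of the graphs $G_\phi$.

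\medskip\noindent\textit{The upper bound.}
Let $m\geq(1+\varepsilon)n\sqrt{\log_\beta n}$. By Theorem~\ref{oneelement}, it suffices to consider a representable nongraphic extension, or internally $4$-connected nongraphic coextension, of $M(K_s)$ with $s\geq m-7$.

In an extension, the new element is a vector with coordinate sum zero and support of size at least three. Among any $q$ elements of $\GF(q)$, some nonempty subfamily sums to zero. While the support has size at least $q+3$, contract such a set of at most $q$ vertices of the support to one vertex, and simplify. We end with a support of size between $3$ and $q+2$, and with at least $(s-q-2)/q\geq n$ vertices outside it. Theorem~\ref{gn}(ii) gives the required minor.

For a coextension, take $W$ from Lemma~\ref{balancedminor}, and let $s'=s-|W|$. Choose $\phi$ so that $G=G_\phi-W$ has as many edges as possible. Add a constant to $\phi$ on a set $U$ of vertices of $G$. Each edge of $K_s-W$ leaving $U$ is present for exactly one of the $q$ choices of constant, and other edges are unaffected. So $G$ has at least $|U|(s'-|U|)/q$ edges leaving $U$.

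Taking $|U|=1$ shows that $G$ has at least $\frac1q\binom{s'}{2}$ edges. If $Z$ is a vertex cut and $U$ is a smallest component of $G-Z$, then $|U||Z|\geq|U|(s'-|U|)/q$, so $|Z|\geq s'/(2q)$. Apply Theorem~\ref{thomason} with $p=1/q-\delta$, where $\delta$ is sufficiently small in terms of $\varepsilon$ and $q$. It shows that $G$ has a $K_{n+82}$-minor, so Lemma~\ref{balancedminor} applies.

\medskip\noindent\textit{The lower bound.}
Let $m=\lfloor(1-\varepsilon)n\sqrt{\log_\beta n}\rfloor$, and choose the $\gamma_{ij}$ with $i<j$ on $K_m$ independently and uniformly. For fixed $\phi$, the edges of $G_\phi$ appear independently with probability $1/q$.

Among any $n-1$ disjoint sets of vertices, at least $\varepsilon n/3$ have size at most $\ell=(1-\varepsilon/2)\sqrt{\log_\beta n}$. Two of these are nonadjacent in $G_\phi$ with probability at least $\beta^{-\ell^2}\geq n^{-1+\varepsilon/2}$, independently for different pairs. So all pairs are adjacent with probability at most $\exp(-cn^{1+\varepsilon/2})$, for some $c=c(\varepsilon)>0$. The number of choices for $\phi$ and the sets is at most $(qn)^m=\exp(O(n\log^{3/2}n))$. Hence there is a coextension $M$ in which no balanced subgraph has a $K_{n-1}$-minor. It has no blocking pair, so it is internally $4$-connected and nongraphic.

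Suppose that $M$ has a minor isomorphic to $\Msq{n}$ or $\Mtri{n}$, obtained as a restriction of $M/C$. This minor is nongraphic, so $x\notin\cl_M(C)$. Let $R$ be its $M(K_n)$-restriction. There is a vertex $w$ of $R$ such that the edge set $R'$ of $R-w$ does not span $x$ in $M/C$. Indeed, if $R$ spans $x$, take a leaf of a minimal forest spanning $x$; otherwise any vertex will do. Then $C\cup R'$ is balanced, and $(M/x/C)|R'\cong M(K_{n-1})$. This contradicts the choice of $M$. Thus $f_q(n)>m$.
\end{proof}

Each family is nested under minors, so Theorem~\ref{sharp} shows that $f_q(n)$ is finite for every $n\geq4$.

\section{Templates and 1-flowing Matroids}\label{applications}

We first record what our results say about frame templates, for whose definition we refer to \cite{gz17}.

\begin{corollary}\label{templates}
Let $\Phi$ be a frame template over $\GF(q)$. Then one of the following holds:
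\begin{itemize}
\item[(i)] every $\Msq{n}$ is a minor of a matroid conforming to $\Phi$;
\item[(ii)] every $\Mtri{n}$ is a minor of a matroid conforming to $\Phi$;
\item[(iii)] for some $m$, every nearly $4$-connected matroid that conforms to $\Phi$ and has an $M(K_m)$-minor is graphic.
\end{itemize}
\end{corollary}

\begin{proof}
If (i) and (ii) fail, then both fail for a single value of $n$. Take $m=f_q(n)$.
\end{proof}

For $q=2$, outcome (ii) is impossible. Outcome (i) says that every matroid virtually conforming to the template $\Phi_{Y_1}$ of \cite{gz17} is a minor of one conforming to $\Phi$. Our comparison is thus by minors, rather than by the finer preorder of \cite{gz17}. In return, the connectivity does not depend on $\Phi$, and the statement holds for any class of $\GF(q)$-representable matroids in place of a template.

To remove the clique minor from the hypothesis, we use the following result \cite[Theorem 1]{dhkmu}.

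\begin{theorem}\label{girth}
For all $q$ and $m$ there is an integer $g$ such that every nonempty cosimple $\GF(q)$-representable matroid with girth at least $g$ has a minor isomorphic to $M(K_m)$ or $M^*(K_m)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{finitefield}]
Let $m=f_q(n)$, take $g$ from Theorem~\ref{girth}, and let $k=\max\{g,4\}$. Let $M$ be as in the statement. Adding loops and parallel elements preserves being graphic and being cographic, so we may assume that $M$ is simple.

Suppose that $Y$ is a cocircuit with $|Y|<k$. Then $\lambda(Y)=r(Y)-1<k-1$, and neither $Y$ nor its complement is spanning, a contradiction. So $M^*$ is cosimple with girth at least $g$. Hence $M$ or $M^*$ has an $M(K_m)$-minor. Both are nearly $4$-connected, so the result follows from the definition of $f_q(n)$.
\end{proof}

The 1-flowing matroids are those in which the fractional max-flow min-cut property holds at every element. Seymour \cite{s81a} showed that they form a minor-closed class containing neither $U_{2,4}$ nor $AG(3,2)$. We need only these facts.

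\begin{proof}[Proof of Corollary~\ref{flowing}]
Let $e$ be the extension element of $\Msq{6}$, placed on a set $T$ of four vertices. Contract $e$ and keep the eight edges between $T$ and the other two vertices. These edges are distinct points of a rank-$4$ binary matroid. They all lie off the hyperplane on which the coordinates of those two vertices sum to zero, so they form $AG(3,2)$. Since $AG(3,2)$ is self-dual, it is a minor of both $\Msq{6}$ and its dual.

Take $k$ from Theorem~\ref{finitefield} with $q=2$ and $n=6$, and let $l=2^k$. A 1-flowing matroid is binary and has none of the minors listed in that theorem. If it is simple with at least $l$ elements, its rank is at least $k$. So if it is also vertically $k$-connected, it is graphic or cographic.
\end{proof}

\end{document}
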